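\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\D}{\mathrm d}
\newcommand{\cE}{\mathcal E}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[]{Optimal exit windows in convex polygons: the narrow and the wide regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the subsets of given length of the boundary of a convex polygon
through which a reflected Brownian motion escapes at the slowest rate. When the
length is small, every minimizer is a single arc around a sharpest vertex. When
it is close to the perimeter, the complement of every minimizer is a single
segment. This proves, in these two ranges of lengths, a conjecture of Burchard
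and Denzler on the square, together with its analogue for all regular polygons.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{optimal window problem} asks where a Dirichlet condition should be
placed on an otherwise insulated boundary in order to make the principal
eigenvalue of the Laplacian as small as possible. Only the measure of the
Dirichlet part is prescribed. In a ball, symmetrization shows that the answer is
a cap~\cite{De}. For the square, Burchard and Denzler~\cite{BD} conjectured that
the answer is always a single arc, centered either at a corner or at the
midpoint of a side. In this work, we determine the optimal windows of an
arbitrary convex polygon when they are short, and when they are long.

Throughout, $\Omega\subset\R^2$ is an open convex polygon of area $1$ and
perimeter $P$. A \emph{window} is any measurable set $D\subset\partial\Omega$,
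considered up to null sets, and $|D|$ is its length. We set
\[
 V_D=\{u\in H^1(\Omega):\ u=0\text{ a.e. on }D\},\qquad
 \lambda(D)=\min_{u\in V_D\setminus\{0\}}\frac{\|\nabla u\|_2^2}{\|u\|_2^2},
\]
and we denote by $u_D$ the nonnegative minimizer with $\|u_D\|_2=1$. The set
$N=\partial\Omega\setminus D$ is called the \emph{gap}.

\subsection{Motivation: slow escape}

Let $D$ be a finite union of arcs. Consider a Brownian motion with generator
$\Delta$, reflected on $N$ and absorbed on $D$. Its quasi-stationary
distribution has density proportional to $u_D$, and under this initial law the
absorption time is exponential with mean $1/\lambda(D)$; see~\cite{CLNV} and the
references there. Minimizing $\lambda(D)$ thus amounts to designing the most
metastable container with a prescribed amount of opening. This interpretation is
not used in the proofs.

\subsection{The quantities to be determined}

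For $0<\ell<P$, let
\[
 \Lambda(\ell)=\inf\{\lambda(D):\ |D|=\ell\}.
\]
A window which achieves the infimum is called \emph{optimal}. Optimal windows
exist~\cite{De}. Indeed, along a minimizing subsequence the functions $u_D$
converge weakly in $H^1(\Omega)$ and their traces converge almost everywhere, so
the limit vanishes on a set of length at least $\ell$.

We show that there is $\ell_0=\ell_0(\Omega)>0$ with the following properties.
\begin{itemize}
\item If $\ell<\ell_0$, every optimal window is an arc containing a vertex of
minimal angle, and each vertex carries at most one optimal window
(Theorem~\ref{thm:short}).
\item If $\ell>P-\ell_0$, the gap of every optimal window is a segment, close to
a point where the first Dirichlet eigenfunction has maximal flux
(Theorem~\ref{thm:long}).
\item If $\Omega$ is regular, the optimal windows are exactly the arcs centered
at a vertex in the first case, and the complements of the segments centered at
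the midpoint of a side in the second (Corollary~\ref{cor:regular}).
\end{itemize}
These statements are exact for each fixed length in the given ranges. In
particular, they exclude additional pieces or holes of arbitrarily small measure.
For the square, they prove the Burchard--Denzler conjecture for $\ell<\ell_0$ and
for $\ell>4-\ell_0$. We do not prove the conjecture for the intermediate lengths,
and $\ell_0$ is not explicit.

\subsection{Earlier work and outline}

The problem was studied by Denzler~\cite{De} and by Cox and Uhlig~\cite{CU}.
Burchard and Denzler~\cite{BD} support their conjecture by numerical
computations. They prove that an optimal window of the square is connected
\emph{provided} that it lies in two sides, and that optimal windows of length at
most $1$ break the symmetry of the square. They also construct a star-shaped
domain with disconnected optimal windows. To our knowledge, the optimal windows
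of the square had not been identified for any length.

Much more is known when the shape of the window is fixed in advance. Singer,
Schuss and Holcman~\cite{SSH} obtained the leading order of the escape time
through a small arc at a corner. High order expansions for finitely many small
arcs on a smooth boundary are proved in~\cite{CLNV}. The effect of one small
Neumann segment on a Dirichlet eigenvalue is computed in~\cite{AFL}, which
extends work of Gadyl'shin. Such expansions cannot decide whether a minimizer is
connected, since a very small additional component is hidden in the remainder.

We use the fact that the normalized flux of $u_D$ is a probability measure, so
that errors need only be controlled in the supremum norm. This is how it is used
in~\cite[Section 3 and Appendix A]{CLNV}. Remote pieces are removed by an
iteration of De Giorgi type, in the spirit of nondegeneracy estimates for free
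boundaries~\cite{AC}. The remaining holes are closed by a length-preserving
monotone map, as in the classical proof that intervals minimize logarithmic
capacity among linear sets of given measure~\cite[Section 5.3]{Ra}. We show that
the gain produced by this map dominates the effect of the rest of the domain,
however small the holes are.

Section~\ref{sec:energy} expresses small eigenvalues through an energy of
measures. Short windows are treated in Section~\ref{sec:short} and long windows
in Section~\ref{sec:long}. Two kernel estimates are proved in
Appendix~\ref{app:kernels}.

\section{Reduction to an energy of measures}\label{sec:energy}

\subsection{Preliminaries}

The letters $c,C$ denote positive constants which do not depend on the window or
on its length. For a vertex $v$ of angle $\theta_v$, let
$\beta_v=\pi/\theta_v>1$, and let $\beta=\max_v\beta_v$. A vertex is
\emph{sharpest} if $\beta_v=\beta$. Near a given vertex we use a complex
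coordinate in which $v=0$ and $\Omega$ coincides with the sector
$0<\arg x<\theta_v$. We write $B_r$ for the disc of radius $r$ about $v$, and
\[
 w(x)=x^{\beta_v},
\]
so that $w(x)=\pm|x|^{\beta_v}$ on the two sides at $v$. We denote by $S_v(a,b)$
the arc made of the initial segments of lengths $a$ and $b$ of these sides. These
two segments are its \emph{arms}.

Let $\Phi$ be a conformal map of $\Omega$ onto the unit disc. By Schwarz
reflection, $\Phi$ extends conformally across the open sides, and near a vertex
it is a holomorphic function of $w$ with nonzero derivative. Consequently,
$|\Phi'(x)|$ is comparable to $\prod_v|x-v|^{\beta_v-1}$, and on $\overline\Omega$
\begin{equation}\label{eq:Phi}
 |\Phi(x)-\Phi(y)|\ge c|x-y|\big(|\Phi'(x)|+|\Phi'(y)|\big),\qquad
 |\Phi(x)-\Phi(y)|\ge c|x-y|^\beta .
\end{equation}
Near a vertex, these inequalities follow from the homogeneity of $w$ and its
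injectivity on the closed sector.

\begin{lem}\label{lem:flux}
For every window $D$, the formula
\[
 \langle\sigma_D,\psi\rangle=\lambda(D)\int_\Omega u_D\psi
 -\int_\Omega\nabla u_D\cdot\nabla\psi,\qquad \psi\in H^1(\Omega),
\]
defines a positive measure on $\partial\Omega$, of mass
$\lambda(D)\int_\Omega u_D$. Moreover, $\|u_D\|_\infty\le C$.
\end{lem}

\begin{proof}
The functional vanishes on $V_D\supset H^1_0(\Omega)$. For bounded $\psi\ge0$,
apply it to $\psi\min(1,u_D/\varepsilon)\in V_D$, discard the term
$\varepsilon^{-1}\int_{\{u_D<\varepsilon\}}\psi|\nabla u_D|^2\ge0$, and let
$\varepsilon\to0$. This gives $\langle\sigma_D,\psi\rangle\ge0$. It follows that
$u_D\le e^{\lambda(D)}e^{\Delta_{\mathcal N}}u_D$, where $\Delta_{\mathcal N}$ is
the Neumann Laplacian. Finally, $\lambda(D)\le\lambda(\partial\Omega)$, and
$e^{\Delta_{\mathcal N}}$ maps $L^2$ into $L^\infty$.
\end{proof}

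If $D$ is an arc, reflection and Hopf's lemma show that $u_D$ is smooth and
positive on the flat open parts of the gap, and that $\sigma_D$ has a smooth
positive density on the flat open parts of $D$. Since $\sigma_D\in H^1(\Omega)'$,
it has no atoms. Thus it is absolutely continuous and carried by $D$.

\subsection{Study of the energy}

Let $0=\mu_0<\mu_1\le\cdots$ be the Neumann eigenvalues, with orthonormal
eigenfunctions $e_j$. For $|\lambda|\le\mu_1/2$, let $G_\lambda(x,y)$ be the
kernel of $\sum_{j\ge1}(\mu_j-\lambda)^{-1}e_j\otimes e_j$. For real $\lambda$
and a probability measure $\nu$ on $\partial\Omega$, set
\[
 I_\lambda(\nu)=\iint G_\lambda\,\D\nu\,\D\nu
 =\sum_{j\ge1}\frac{\nu_j^2}{\mu_j-\lambda}\in[0,\infty],
 \qquad \nu_j=\int e_j\,\D\nu .
\]
The next lemma is proved in Appendix~\ref{app:kernels}.

\begin{lem}\label{lem:green}
The function $G_\lambda(x,y)+\frac1\pi\log|\Phi(x)-\Phi(y)|$ is Lipschitz on
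$\partial\Omega\times\partial\Omega$, uniformly for $|\lambda|\le\mu_1/2$, and it
is holomorphic in $\lambda$. In particular, for boundary points in a fixed
neighborhood of a vertex $v$,
\begin{equation}\label{eq:green}
 G_\lambda(x,y)=-\frac1\pi\log|w(x)-w(y)|+R_\lambda(x,y),
\end{equation}
where $R_\lambda$ is uniformly Lipschitz and $c_v(\lambda):=R_\lambda(v,v)$ is
holomorphic.
\end{lem}

\begin{lem}\label{lem:energy}
Suppose that $0<\lambda(D)\le\lambda\le\mu_1/2$. Then
$I_\lambda(\nu)\ge1/\lambda$ for every absolutely continuous probability measure
$\nu$ carried by $D$. Equality holds if $D$ is an arc, $\lambda=\lambda(D)$ and
$\nu=\nu_D:=\sigma_D/\sigma_D(\partial\Omega)$.
\end{lem}

\begin{proof}
We may assume $I_\lambda(\nu)<\infty$, that is, $\nu\in H^1(\Omega)'$. Write
$u_D=\bar u+\sum_{j\ge1}u_je_j$, where $\bar u>0$. Approximating $u_D$ in $H^1$
by uniformly bounded Lipschitz functions, we get
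\begin{equation}\label{eq:pair}
 0=\int u_D\,\D\nu=\bar u+\sum_{j\ge1}\nu_ju_j .
\end{equation}
Since $\lambda(D)\le\lambda$, we have
$\sum_{j\ge1}(\mu_j-\lambda)u_j^2\le\lambda\bar u^2$. The Cauchy--Schwarz
inequality gives $\bar u^2\le I_\lambda(\nu)\lambda\bar u^2$. In the last case of
the statement, the definition of $\sigma_D$ gives
$u_j=-\lambda\bar u\nu_j/(\mu_j-\lambda)$, and \eqref{eq:pair} becomes
$\lambda I_\lambda(\nu)=1$.
\end{proof}

We put
\[
 F_v(\lambda)=\frac1\lambda-c_v(\lambda),\qquad L=\log\frac1\ell .
\]
The function $F_v$ is strictly decreasing for small $\lambda>0$.

\begin{cor}\label{cor:arc}
Let $v$ be a sharpest vertex. Uniformly for $a+b=\ell\to0$,
\begin{equation}\label{eq:arc}
 F_v\big(\lambda(S_v(a,b))\big)=\frac1\pi\log\frac4{a^\beta+b^\beta}+O(\ell).
\end{equation}
In particular,
\begin{equation}\label{eq:upper}
 \frac1{\Lambda(\ell)}\ge\frac\beta\pi L-C .
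\end{equation}
If $a,b\ge\ell/3$ and $\ell$ is small, then $\nu_{S_v(a,b)}$ gives mass at least
$c$ to the part $\{|x|\ge\ell/6\}$ of each arm.
\end{cor}

\begin{proof}
Let $S=S_v(a,b)$. The test function $\min(1,\frac2L\log_+(|x|/\ell))$ gives
$\lambda(S)\le C/L$. The set $w(S)$ is an interval of length $a^\beta+b^\beta$.
The minimal logarithmic energy of a probability measure on it is
$\log(4/(a^\beta+b^\beta))$, and it is attained only by the arcsine
law~\cite{Ra}. On $S\times S$ we have $R_\lambda=c_v(\lambda)+O(\ell)$. Applying
Lemma~\ref{lem:energy} to the pullback of the arcsine law, and then to $\nu_S$,
gives the two inequalities in \eqref{eq:arc}.

This also shows that the image of $\nu_S$ under $w/\ell^\beta$ has logarithmic
energy within $O(\ell)$ of the minimum. By lower semicontinuity, along any
sequence for which $a/\ell$ converges, this image converges weakly to the arcsine
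law of the limiting interval. The last assertion follows.
\end{proof}

\section{Short windows}\label{sec:short}

In this section, $D$ is an optimal window of small length $\ell$, and
$\Lambda=\Lambda(\ell)$. We fix a small $r>0$, independent of $\ell$. In
particular, the discs of radius $4r$ about the vertices are disjoint, $\Omega$ is
a sector in each of them, and \eqref{eq:green} holds there. One further
restriction on $r$ is made in Proposition~\ref{prop:connected}.

\subsection{Localization at a vertex}

\begin{lem}\label{lem:loc}
There is a sharpest vertex $v$ such that $|D\setminus B_{r/2}(v)|=o(\ell)$.
\end{lem}

\begin{proof}
For $A\subset D$ of positive length, let $\omega_A$ be the probability measure on
$A$ whose image under $\Phi$ is uniform on $\Phi(A)$. By Lemma~\ref{lem:green},
\[
 I_\Lambda(\omega_A)\le\frac1\pi\log\frac1{|\Phi(A)|}+C .
\]
Take $A=D$. Lemma~\ref{lem:energy} and \eqref{eq:upper} give
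$|\Phi(D)|\le C\ell^\beta$. If $A$ is at distance at least $r/2$ from all the
sharpest vertices, then $|\Phi(A)|\ge c|A|^{\beta'}$ for a fixed
$\beta'\in[1,\beta)$. Hence such a subset of $D$ has length $o(\ell)$.

Suppose that the discs of radius $r/2$ about two different vertices contain
subsets $A_1,A_2$ of $D$, each of length $\ell^{3/2}$. Then
$|\Phi(A_i)|\ge c\ell^{3\beta/2}$, and $G_\Lambda$ is bounded on $A_1\times A_2$.
Therefore
\[
 I_\Lambda\Big(\frac{\omega_{A_1}+\omega_{A_2}}2\Big)\le\frac{3\beta}{4\pi}L+C .
\]
For small $\ell$, this contradicts Lemma~\ref{lem:energy} and \eqref{eq:upper}.
\end{proof}

From now on this vertex is the origin. Let $\xi$ be a smooth function equal to
$1$ on $[0,r]$ and to $0$ on $[2r,\infty)$.

\begin{prop}\label{prop:far}
If $\ell$ is small enough, then $|D\setminus B_r|=0$.
\end{prop}

\begin{proof}
For $n\ge0$, set
\[
 r_n=r(1-2^{-n-1}),\qquad D_n=D\cap B_{r_n},\qquad
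 \delta_n=|D\setminus D_n|/\ell ,
\]
and let $u_n=u_{D_n}$, $\lambda_n=\lambda(D_n)$. We have
$\delta_n\le\delta_0=o(1)$ and $\lambda_n\le\Lambda\le C/L$. By the Poincar\'e
inequality, $u_D$ and $u_n$ tend to $1$ in $L^2(\Omega)$ as $\ell\to0$, uniformly
in $n$. We shall estimate $\Lambda-\lambda_n$ from both sides.

Let $s=1/(1-\delta_n)$. The map $x\mapsto x+(s-1)\xi(|x|)x$ is a bi-Lipschitz
homeomorphism of $\Omega$ with differential $\mathrm{Id}+O(\delta_n)$. It sends
$D_n$ to a window of length $\ell$. Hence
\begin{equation}\label{eq:cost}
 \Lambda-\lambda_n\le C\delta_n\lambda_n\le C\delta_n/L .
\end{equation}

For the lower bound, extend $u_n\circ\Phi^{-1}$ by inversion in the unit circle.
The extension is superharmonic off $\Phi(\partial\Omega\cap\overline B_r)$. The
mean value inequality on discs of a fixed radius gives $u_n\ge1/2$ on
$\overline\Omega\setminus B_{2r}$. In the annular sector $r_n<|x|<2r$, the
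function $u_n$ is superharmonic and satisfies the Neumann condition on the two
sides. The maximum principle gives
$u_n\ge\frac12\log(|x|/r_n)/\log(2r/r_n)$ there. Thus
\begin{equation}\label{eq:barrier}
 u_n\ge c\,2^{-n}\qquad\text{on }\partial\Omega\setminus B_{r_{n+1}} .
\end{equation}

Since $u_D\in V_{D_n}$, we can write $u_D=\alpha u_n+z$, with $z\in V_{D_n}$
orthogonal to $u_n$ and $\alpha\ge1/2$. The second eigenvalue on $V_{D_n}$ is at
least $\mu_1$. Consequently,
\[
 \Lambda-\lambda_n=\|\nabla z\|_2^2-\lambda_n\|z\|_2^2\ge c\|z\|_{H^1}^2 .
\]
Suppose that $\delta_{n+1}>0$, and let $\nu$ be the normalized length on
$D\setminus D_{n+1}$. On this set $z=-\alpha u_n$. By \eqref{eq:Phi} and
Lemma~\ref{lem:green}, $I_0(\nu)\le C\log(1/(\ell\delta_{n+1}))$. With
\eqref{eq:barrier}, this gives
\[
 c\,4^{-n}\le\Big|\int z\,\D\nu\Big|^2\le C\big(1+I_0(\nu)\big)\|z\|^2_{H^1}
 \le C\Big(L+\log\frac1{\delta_{n+1}}\Big)(\Lambda-\lambda_n).
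\]
Combining this with \eqref{eq:cost}, we obtain a constant $c_1>0$ such that
\begin{equation}\label{eq:iter1}
 \log\frac1{\delta_{n+1}}\ge L\Big(\frac{c_1}{4^n\delta_n}-1\Big).
\end{equation}
Let $\eta=c_1/3$. For small $\ell$ we have $\delta_0\le\eta$. If
$\delta_n\le\eta8^{-n}$, then \eqref{eq:iter1} gives
$\delta_{n+1}\le\ell^{2^{n+1}}$. This is at most $\eta8^{-n-1}$ for all $n$, once
$\ell$ is small. Hence $\delta_n\to0$, which is the claim.
\end{proof}

\subsection{Connectedness}

\begin{prop}\label{prop:connected}
If $\ell$ is small enough, then $D=S_v(a,b)$ for some $a,b\ge\ell/3$.
\end{prop}

\begin{proof}
Let $a$ and $b$ be the lengths of the parts of $D$ on the two sides at $v$, and
let $S=S_v(a,b)$. Identify each of these sides with an interval starting at $0$,
and define on the corresponding arm of $S$
\[
 T(x)=\inf\{t:\ |D\cap[0,t]|\ge x\}.
\]
The map $T$ sends the length measure of $S$ to that of $D$. The displacement
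$\tau(x)=|Tx|-|x|$ lies in $[0,r]$ and is nondecreasing in $|x|$ on each arm.
Since $t\mapsto t^\beta$ is increasing and convex,
\[
 K(x,y):=\frac1\pi\log\frac{|w(Tx)-w(Ty)|}{|w(x)-w(y)|}\ge0
 \qquad\text{on }S\times S .
\]
For an absolutely continuous probability measure $\nu$ on $S$ of finite energy,
\eqref{eq:green} gives
\begin{equation}\label{eq:transport}
 I_\lambda(T_*\nu)\le I_\lambda(\nu)-\iint K\,\D\nu\,\D\nu+C_1\int\tau\,\D\nu ,
\end{equation}
where $C_1$ does not depend on $r$.

First take $\lambda=\Lambda$, and let $\nu$ be the pullback of the arcsine law of
$w(S)$. Lemma~\ref{lem:energy} yields
\[
 F_v(\Lambda)\le\frac1\pi\log\frac4{a^\beta+b^\beta}+C_1r+C\ell .
\]
On the other hand, $\Lambda\le\lambda(S_v(\ell/2,\ell/2))$ and $F_v$ is
decreasing. By \eqref{eq:arc},
\[
 a^\beta+b^\beta\le2(\ell/2)^\beta e^{\pi C_1r+C\ell}.
\]
Since $\beta>1$, we can fix $r$ so small that this forces $a,b\ge\ell/3$ for
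small $\ell$.

Now take $\lambda=\lambda(S)\ge\lambda(D)$ and $\nu=\nu_S$. By
Lemma~\ref{lem:energy}, $I_\lambda(T_*\nu)\ge1/\lambda=I_\lambda(\nu)$. Hence
\begin{equation}\label{eq:KC}
 \iint K\,\D\nu\,\D\nu\le C_1\int\tau\,\D\nu .
\end{equation}
If $x$ and $y$ lie on different arms and $|x|\ge\ell/6$, then
\[
 \pi K(x,y)\ge\log\Big(1+\frac{\beta|x|^{\beta-1}\tau(x)}{|x|^\beta+|y|^\beta}\Big)
 \ge\log\Big(1+\frac{c\tau(x)}\ell\Big)
 \ge\frac{\tau(x)}r\log\Big(1+\frac{cr}\ell\Big),
\]
where the last step uses concavity. The right-hand side is at least $cL\tau(x)$.
The last assertion of Corollary~\ref{cor:arc} and the monotonicity of $\tau$ now
give
\[
 \iint K\,\D\nu\,\D\nu\ge cL\int_{\{|x|\ge\ell/6\}}\tau\,\D\nu
 \ge c'L\int\tau\,\D\nu .
\]
For small $\ell$, this is compatible with \eqref{eq:KC} only if
$\int\tau\,\D\nu=0$. The density of $\nu_S$ is positive on both arms. Thus
$\tau=0$ almost everywhere, and $D=S$.
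\end{proof}

\subsection{Determination of the arms}

We can now prove the first main result.

\begin{thm}\label{thm:short}
Let $\Omega$ be a convex polygon of area $1$ and minimal angle $\pi/\beta$. There
is $\ell_0>0$ such that the following holds for $0<\ell<\ell_0$.
\begin{enumerate}[label=\alph*)]
\item Every optimal window of length $\ell$ is an arc $S_v(a,b)$, where $v$ is a
sharpest vertex and $|a-b|\le C\ell^{3/2}$.
\item Each vertex carries at most one optimal window. In particular, $a=b$ if
$\Omega$ is symmetric about the bisector at $v$.
\item If $v$ carries an optimal window, then
\[
 \frac1{\Lambda(\ell)}=\frac\beta\pi\log\frac1\ell+\frac{\beta+1}\pi\log2
 +c_v\big(\Lambda(\ell)\big)+O(\ell).
\]
\end{enumerate}
\end{thm}

\begin{proof}
For $|t|\le1$, set
\[
 S_t=S_v\Big(\frac{\ell(1+t)}2,\frac{\ell(1-t)}2\Big),\qquad
 e(t)=-\frac1\pi\log\frac{(1+t)^\beta+(1-t)^\beta}2 .
\]
By \eqref{eq:arc},
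\begin{equation}\label{eq:H}
 F_v(\lambda(S_t))=\frac\beta\pi L+\frac{\beta+1}\pi\log2+e(t)+H_\ell(t),
 \qquad |H_\ell|\le C\ell .
\end{equation}
By Proposition~\ref{prop:connected}, an optimal window is some $S_t$, and $t$
maximizes $e+H_\ell$. Since $e(0)=0$ and $e(t)\le-ct^2$, we get
$|t|\le C\ell^{1/2}$. This proves a) and c).

For b), consider the Lipschitz vector field $X(x)=\xi(|x|)\cos(\beta\arg x)\,x$.
For small real $t$, the map $\mathrm{Id}+tX$ is a bi-Lipschitz homeomorphism of
$\Omega$ which sends $S_0$ to $S_t$. Pull back the $H^1$ and $L^2$ scalar
products by this map. We obtain forms $A_t$ and $M_t$ on $V_{S_0}$ whose
coefficients do not depend on $\ell$ and are holomorphic in $t$ with values in
$L^\infty$. The number $(1+\lambda(S_t))^{-1}$ is the largest eigenvalue of
$A_t^{-1}M_t$. At $t=0$ this operator is self-adjoint, and the rest of its
spectrum lies in $[0,(1+\mu_1)^{-1}]$. By analytic perturbation
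theory~\cite[Chapter VII]{Ka}, $t\mapsto\lambda(S_t)$ extends holomorphically to a
disc, with radius and bound independent of $\ell$.

Its derivatives are therefore bounded on a fixed interval $[-t_0,t_0]$. Since
$\lambda(S_t)\ge c/L$, we obtain $|H_\ell'''|\le CL^4$ on this interval.
Interpolating with \eqref{eq:H} gives
\[
 \|H_\ell''\|_\infty\le C\big(\|H_\ell\|_\infty^{1/3}\|H_\ell'''\|_\infty^{2/3}
 +\|H_\ell\|_\infty\big)\le C\ell^{1/3}L^{8/3}.
\]
As $e''(0)=-\beta(\beta-1)/\pi<0$, the function $e+H_\ell$ is strictly concave on
a fixed neighborhood of $0$ when $\ell$ is small. All its maximizers lie in this
neighborhood, so there is only one.
\end{proof}

\section{Long windows}\label{sec:long}

We now describe a window by its gap $N$, of small length $g$, and we write
$\lambda[N]=\lambda(\partial\Omega\setminus N)$. Let
$\lambda_*=\lambda(\partial\Omega)$ and $\varphi=u_{\partial\Omega}$ be the first
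Dirichlet eigenvalue and eigenfunction. In a convex polygon, the inverse
$(-\Delta_{\mathcal D})^{-1}$ of the Dirichlet Laplacian maps $L^p$ into
$W^{2,p}$ for $1<p<p_0$, with some $p_0>2$~\cite[Chapter 4]{Gr}. In particular,
the flux
\[
 \varrho=-\partial_n\varphi
\]
is continuous on $\partial\Omega$. It vanishes at the vertices, and it is smooth
and positive on the open sides. Let $M=\max\varrho$.

\subsection{Estimates on the trace}

For $f\in H^{1/2}(\partial\Omega)$, let $\mathcal Hf$ be its harmonic extension.
By Douglas' formula and \eqref{eq:Phi},
\[
 \cE(f):=\|\nabla\mathcal Hf\|_2^2
 =\frac12\iint k(s,t)\big(f(s)-f(t)\big)^2\,\D s\,\D t,
\]
where
\[
 k(s,t)=\frac{|\Phi'(s)||\Phi'(t)|}{\pi|\Phi(s)-\Phi(t)|^2}\le\frac C{|s-t|^2}.
\]
We denote by $\cE_\R$ the corresponding form for the half-plane, whose kernel is
$1/(\pi|s-t|^2)$.

Suppose that $f$ vanishes outside a set of length $m\le P/2$. By the trace
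theorem, $\cE(f)$ dominates the $H^{1/2}$ seminorm. Keeping in this seminorm only
the pairs with one point outside that set gives $\int f^2\le Cm\cE(f)$. Therefore
\begin{equation}\label{eq:SV}
 \int|f|\le Cm\,\cE(f)^{1/2}.
\end{equation}
If moreover $f$ is supported inside one side, then
\begin{equation}\label{eq:SVsharp}
 \Big(\int|f|\Big)^2\le\frac\pi8m^2\cE_\R(f)\le\frac\pi8m^2\cE(f).
\end{equation}
For the second inequality, extend $\mathcal Hf$ by zero to the half-plane
containing $\Omega$. For the first, symmetric decreasing rearrangement does not
increase $\cE_\R$~\cite[Section 7.17]{LL}, so we may assume that $f\ge0$ is
supported in $[-m/2,m/2]$. The function $b_m(s)=(m^2/4-s^2)_+^{1/2}$ satisfies
$\cE_\R(b_m,f)=\int f$ and $\cE_\R(b_m)=\pi m^2/8$. The Cauchy--Schwarz
inequality concludes.

\begin{lem}\label{lem:trace}
Let $f$ be the trace of $u=u_{\partial\Omega\setminus N}$. There is a continuous
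function $q\ge0$ on $\partial\Omega$, with $q\to\varrho$ uniformly as $g\to0$,
such that
\begin{equation}\label{eq:weak}
 \cE(f,\psi)=\int q\psi\qquad\text{for all }\psi\in H^{1/2}(\partial\Omega)
 \text{ vanishing outside }N .
\end{equation}
Moreover, uniformly in $N$,
\begin{equation}\label{eq:fbounds}
 0\le f\le Cg,\qquad \cE(f)\le Cg^2,\qquad
 \lambda_*-\lambda[N]=\cE(f)+o(g^2).
\end{equation}
Finally, for every Lipschitz function $\zeta$ on $\partial\Omega$,
\begin{equation}\label{eq:IMS}
 \cE(\zeta f)\le\int q\zeta^2f
 +C\operatorname{Lip}(\zeta)^2g^2\int_{\{\zeta\ne0\}}f .
\end{equation}
\end{lem}

\begin{proof}
As $g\to0$, any weak $H^1$ limit of $u$ is nonnegative and normalized, belongs to
$H^1_0(\Omega)$, and has energy at most $\lambda_*$. It is therefore $\varphi$.
Thus $\lambda[N]\to\lambda_*$, and $u\to\varphi$ in $L^p$ for all finite $p$, by
Lemma~\ref{lem:flux}. Write
\begin{equation}\label{eq:split}
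 u=\Psi+\mathcal Hf,\qquad \Psi=\lambda[N](-\Delta_{\mathcal D})^{-1}u .
\end{equation}
Then $\Psi\to\varphi$ in $C^1(\overline\Omega)$, and the eigenvalue equation
gives \eqref{eq:weak} with $q=-\partial_n\Psi$.

For $h\ge0$, let $y(h)=\int(f-h)_+$. We have
$\cE((f-h)_+)\le\cE(f,(f-h)_+)\le Cy(h)$. By \eqref{eq:SV},
$y(h)\le C|\{f>h\}|^2$. Hence $y(0)\le Cg^2$ and $y'\le-c\sqrt y$, so $y$
vanishes for $h\ge Cg$. This proves the first two bounds in \eqref{eq:fbounds}.
The third follows from $\cE(f)=\int qf$ and Green's formula
$(\lambda_*-\lambda[N])\int_\Omega u\varphi=\int\varrho f$.

Finally, \eqref{eq:IMS} follows from \eqref{eq:weak}, the bound on $k$, and the
identity
\[
 \cE(\zeta f)=\cE(f,\zeta^2f)
 +\frac12\iint k(s,t)\big(\zeta(s)-\zeta(t)\big)^2f(s)f(t)\,\D s\,\D t.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:conc}
As $g\to0$,
\begin{equation}\label{eq:long}
 \Lambda(P-g)=\lambda_*-\frac\pi8M^2g^2+o(g^2).
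\end{equation}
For optimal gaps, every weak limit of the probability measures
$g^{-1}\1_N\,\D s$ is a Dirac mass at a point where $\varrho=M$.
\end{lem}

\begin{proof}
First let $N$ be a segment of length $g$ centered at a maximum point of
$\varrho$. At a fixed distance from this point, the half-plane harmonic extension
of $b_g$ and its gradient are $O(g^2)$. A cutoff thus gives
$\cE(b_g)\le\pi g^2/8+O(g^4)$. By \eqref{eq:weak},
\[
 \cE(f)\ge2M\int qb_g-M^2\cE(b_g)\ge\frac\pi8M^2g^2+o(g^2).
\]

Now take optimal gaps, along a sequence for which $g^{-1}\1_N\,\D s\to\omega$ and
$\cE(f)/g^2\to E$. By optimality and \eqref{eq:fbounds}, $E\ge\pi M^2/8$. Divide
$\partial\Omega$ into finitely many open segments $J_i$, whose endpoints are
either vertices or points of $\omega$-measure zero. Let $M_i=\sup_{J_i}\varrho$,
and take Lipschitz functions $0\le\chi_i\le1$ with compact support in $J_i$. By
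\eqref{eq:IMS}, $\sum_i\cE(\chi_if)\le\cE(f)+O(g^4)$. Split $\cE(f)=\int qf$ with
these cutoffs, and use \eqref{eq:SVsharp} and $f\le Cg$. In the limit we get
\[
 E\le\Big(\frac\pi8\sum_iM_i^2\omega(J_i)^2\Big)^{1/2}E^{1/2}
 +C\int\varrho\Big(1-\sum_i\chi_i\Big)\D\omega .
\]
The last term tends to zero as $\chi_i\uparrow\1_{J_i}$, because $\varrho$
vanishes at the vertices. Hence
\[
 \frac\pi8M^2\le E\le\frac\pi8\sum_iM_i^2\omega(J_i)^2 .
\]
It follows that $E=\pi M^2/8$, and that $\omega(J_i)=1$ and $M_i=M$ for some $i$.
As the subdivision can be arbitrarily fine, the lemma follows.
\end{proof}

\subsection{Comparison with a segment}

Fix a point $x_*$ inside a side, and let $s$ be the arclength coordinate on this
side with origin $x_*$. We write $J_\rho=[-\rho,\rho]$. Choose $\rho_1>0$ such
that $\Omega$ is a half-disc in the disc of radius $4\rho_1$ about $x_*$. For
$0\le\lambda<\lambda_*$, set
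\[
 Q_\lambda(f)=\min\big\{\|\nabla U\|_2^2-\lambda\|U\|_2^2:\
 U\in H^1(\Omega),\ U|_{\partial\Omega}=f\big\}.
\]
The next lemma is proved in Appendix~\ref{app:kernels}.

\begin{lem}\label{lem:Q}
For $f\in H^{1/2}$ supported in $J_{\rho_1}$,
\[
 Q_\lambda(f)=\cE_\R(f)+\iint\Big(\frac\lambda{2\pi}\log|s-t|
 +W_\lambda(s,t)\Big)f(s)f(t)\,\D s\,\D t ,
\]
where $W_\lambda$ has Lipschitz constant at most $C/(\lambda_*-\lambda)$.
\end{lem}

\begin{prop}\label{prop:compress}
Let $c_2>0$. There is $\rho\in(0,\rho_1)$ with the following property. Let
$0<g\le\rho$, and let $N\subset J_\rho$ satisfy $|N|\le g$ and
$\lambda_*-\lambda[N]\ge c_2g^2$. Then there is a segment
$N^\sharp\subset J_\rho$ with $|N^\sharp|=|N|$ and
$\lambda[N^\sharp]\le\lambda[N]$. The inequality is strict unless $N=N^\sharp$.
\end{prop}

\begin{proof}
Let $\lambda=\lambda[N]$, and let $f\ge0$ be the trace of the eigenfunction. Then
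$f\ne0$ and $Q_\lambda(f)=0$. Let $s_0$ be a median of the measure $f\,\D s$, and
set
\[
 \kappa(s)=s_0+\int_{s_0}^s\1_N,\qquad
 \tau(s,t)=|s-t|-|\kappa(s)-\kappa(t)|\in[0,2\rho].
\]
Up to null sets, $\kappa$ is a length-preserving bijection from $N$ onto a
segment $N^\sharp\subset J_\rho$. Define $f^\sharp$ by $f^\sharp\circ\kappa=f$ on
$N$, and $f^\sharp=0$ outside $N^\sharp$.

The functions $f$ and $f^\sharp$ have the same $L^2$ norm. Replace the kernel
$|s-t|^{-2}$ by $\min(n,|s-t|^{-2})$, expand the squares, and let $n\to\infty$.
Monotone convergence gives
\[
 \cE_\R(f)-\cE_\R(f^\sharp)=\frac1\pi\iint
 \Big(\frac1{|\kappa(s)-\kappa(t)|^2}-\frac1{|s-t|^2}\Big)f(s)f(t)\,\D s\,\D t .
\]
In particular $f^\sharp\in H^{1/2}$. Since $|\kappa(s)-\kappa(t)|\le g$, the
bracket is at least
\[
 \frac1{g^2}-\frac1{(g+\tau)^2}\ge\frac\tau{g^2(g+\tau)}\ge\frac\tau{3\rho g^2}.
\]
If $s$ and $t$ are on opposite sides of $s_0$, then
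$\tau(s,t)\ge|\kappa(s)-s|$. By the choice of $s_0$,
\[
 \cE_\R(f)-\cE_\R(f^\sharp)\ge\frac Z{6\pi\rho g^2},\qquad
 Z:=\Big(\int f\Big)\int|\kappa(s)-s|f(s)\,\D s .
\]
When $f$ is replaced by $f^\sharp$, the logarithmic term in Lemma~\ref{lem:Q}
does not increase, and the term containing $W_\lambda$ changes by at most
$CZ/(c_2g^2)$. Here $C$ does not depend on $\rho$. For $\rho$ small enough, we
conclude that
\[
 Q_\lambda(f^\sharp)\le-Z/g^2 .
\]
Hence $\lambda[N^\sharp]\le\lambda$. If equality holds, then $Z=0$, so
$f^\sharp=f$ and the two gaps have the same eigenfunction. This eigenfunction is
positive on the interior of $N^\sharp$. Thus $N^\sharp\subset N$ up to a null
set, and the two sets coincide.
\end{proof}

\begin{lem}\label{lem:enlarge}
Let $N'\subset N$ be concentric segments, with center in $J_{\rho_1}$ and lengths
$g-m>0$ and $g$. If $g$ is small, then $\lambda[N']-\lambda[N]\ge cgm$.
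\end{lem}

\begin{proof}
Take the common center as origin, with $\Omega$ in the upper half-plane of the
variable $z=s+iy$. Let $a'=(g-m)/2$ and $a=g/2$, and let $u'$ and $u$ be the two
eigenfunctions. Consider
\[
 Y_a(z)=\operatorname{Im}\sqrt{z^2-a^2},
\]
with the branch which behaves like $z$ at infinity. This function is harmonic. On
the real axis, it vanishes for $|s|\ge a$ and satisfies the Neumann condition for
$|s|<a$. On the half-circle $|z|=\rho_1$ we have $Y_a\le Cy$. There we also have
$u\ge\Psi\ge cy$, by \eqref{eq:split} and Hopf's lemma for $\varphi$. Since $u$
is superharmonic, the maximum principle gives $u\ge cY_a$ in the half-disc.
Likewise $u'\ge cY_{a'}$. For $a'<|s|<a$, this means that
\[
 u(s)\ge c\sqrt{a^2-s^2},\qquad
 -\partial_nu'(s)\ge\frac{c|s|}{\sqrt{s^2-a'^2}} .
\]
Let $\sigma'=\sigma_{\partial\Omega\setminus N'}$. Since $u'$ is an admissible
test function in the equation for $u$, Lemma~\ref{lem:flux} gives
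\begin{align*}
 \big(\lambda[N']-\lambda[N]\big)\int_\Omega uu'=\langle\sigma',u\rangle
 &\ge2c^2\int_{a'}^a\sqrt{\frac{a^2-s^2}{s^2-a'^2}}\;s\,\D s\\
 &=\frac{\pi c^2}2(a^2-a'^2).
\end{align*}
As $\int_\Omega uu'\le1$ and $a^2-a'^2\ge gm/4$, the lemma follows.
\end{proof}

\subsection{Determination of the gap}

We can now prove the second main result.

\begin{thm}\label{thm:long}
Let $\Omega$ be a convex polygon. There is $g_0>0$ such that, for $0<g<g_0$, the
gap of every optimal window of length $P-g$ is a single segment contained in an
open side. Its distance to the set $\{\varrho=M\}$ tends to zero with $g$, and
the optimal eigenvalue satisfies \eqref{eq:long}.
\end{thm}

\begin{proof}
Take any sequence of optimal gaps $N$ with $g\to0$. By Lemma~\ref{lem:conc},
after extraction they concentrate at a point $x_*$ with $\varrho(x_*)=M$. This
point is not a vertex. It suffices to prove that, along this subsequence, $N$ is
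eventually a segment.

Let $\rho$ be given by Proposition~\ref{prop:compress} with $c_2=\pi M^2/16$. For
$n\ge0$, put
\[
 J^{(n)}=J_{\rho(1-2^{-n-1})},\qquad m_n=|N\setminus J^{(n)}| .
\]
Let $0\le\zeta_n\le1$ vanish on $J^{(n)}$, equal $1$ outside $J^{(n+1)}$, and
have Lipschitz constant at most $C2^n$. With $u$ and $f$ as in
Lemma~\ref{lem:trace}, set
\[
 \varepsilon_n=\cE(\zeta_nf)/g^2 .
\]
Since $m_0=o(g)$ and $f\le Cg$, estimate \eqref{eq:IMS} shows that
$\varepsilon_0$ and $\varepsilon_1$ tend to zero with $g$.

Suppose that $\varepsilon_n\le\eta$, where $\eta>0$ is a small constant. The
function $z=\mathcal H(\zeta_nf)$ is admissible in the equation for $u$, so
\[
 \|\nabla(u-z)\|_2^2-\lambda[N]\|u-z\|_2^2
 =\|\nabla z\|_2^2-\lambda[N]\|z\|_2^2\le\varepsilon_ng^2 .
\]
The trace of $u-z$ vanishes outside $N\cap J^{(n+1)}$, and $0\le z\le Cg$. Hence
\[
 \lambda[N\cap J^{(n+1)}]\le\lambda[N]+2\varepsilon_ng^2 .
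\]
If $\eta$ and $g$ are small, \eqref{eq:long} shows that
Proposition~\ref{prop:compress} applies to $N\cap J^{(n+1)}$. It yields a segment
of length $g-m_{n+1}$ whose eigenvalue is not larger. Enlarge this segment to
length $g$. By Lemma~\ref{lem:enlarge} and the optimality of $N$,
\[
 \lambda[N]\le\lambda[N]+2\varepsilon_ng^2-cgm_{n+1},
\]
that is,
\begin{equation}\label{eq:mn}
 m_{n+1}\le Cg\varepsilon_n .
\end{equation}
Now $\zeta_{n+1}=1$ wherever $\zeta_{n+2}\ne0$. By \eqref{eq:IMS}, \eqref{eq:SV}
and \eqref{eq:mn},
\[
 \varepsilon_{n+2}\le\frac{C4^n}{g^2}\int\zeta_{n+1}f
 \le\frac{C4^n}g\,m_{n+1}\varepsilon_{n+1}^{1/2}
 \le C_24^n\varepsilon_n\varepsilon_{n+1}^{1/2}.
\]
Decrease $\eta$ so that $64C_2\eta^{1/2}\le1$. For small $g$, the bound
$\varepsilon_n\le\eta16^{-n}$ holds for $n=0,1$, and then for all $n$ by
induction. By \eqref{eq:mn}, $m_n\to0$. Thus $N\subset J_\rho$ up to a null set.

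Finally, Proposition~\ref{prop:compress} applies to $N$ itself. Since $N$ is
optimal, it is a segment.
\end{proof}

\begin{cor}\label{cor:regular}
Let $\Omega$ be a regular polygon, for instance the square. There is $\ell_0>0$
such that:
\begin{enumerate}[label=\alph*)]
\item for $0<\ell<\ell_0$, the optimal windows are exactly the arcs of length
$\ell$ centered at a vertex;
\item for $P-\ell_0<\ell<P$, they are exactly the complements of the segments of
length $P-\ell$ centered at the midpoint of a side.
\end{enumerate}
\end{cor}

\begin{proof}
Optimal windows exist, and in each case the windows listed are congruent. It
therefore suffices to show that every optimal window is in the list. For a), this
is Theorem~\ref{thm:short}.

For b), the gap is a segment in one side, by Theorem~\ref{thm:long}. Apply to the
eigenfunction $u$ the Steiner symmetrization about the perpendicular bisector of
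this side. Since $u$ vanishes on the other sides, this operation preserves the
$L^2$ norm and does not increase the norm of either the parallel or the
perpendicular derivative~\cite{Kaw}. The symmetrized function is admissible for
the centered gap. By optimality, equality holds in the one-dimensional
rearrangement inequality on almost every chord parallel to the side.

On such a chord, $u$ is a positive analytic function $U$ which vanishes at both
ends. By the coarea formula,
\[
 \int U'^2=\int_0^{\max U}\sum_{U(s)=h}|U'(s)|\,\D h
 \ge\int_0^{\max U}4\Big(\sum_{U(s)=h}\frac1{|U'(s)|}\Big)^{-1}\D h ,
\]
and the right-hand side is the energy of the rearrangement. Equality means that
almost every level is attained exactly twice, with opposite slopes. Then the
superlevel sets of $U$ are concentric intervals, which exhaust the chord. Hence
$u$ is symmetric about the bisector. So is the gap, which is the set where the
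trace of $u$ is positive.
\end{proof}

\appendix

\section{Proofs of Lemmas~\ref{lem:green} and~\ref{lem:Q}}\label{app:kernels}

\begin{proof}[Proof of Lemma~\ref{lem:green}]
Set
\[
 \Gamma(x,y)=-\frac1{2\pi}\log\Big(|\Phi(x)-\Phi(y)|\,
 \big|1-\Phi(x)\overline{\Phi(y)}\big|\Big),\qquad
 h(x)=\int_\Omega\Gamma(x,y)\,\D y .
\]
For $y\in\Omega$ we have $-\Delta_x\Gamma=\delta_y$, and
$\partial_{n_x}\Gamma=-|\Phi'(x)|/(2\pi)$ does not depend on $y$. Since
$|\Omega|=1$, it follows that
\[
 G_0(x,y)=\Gamma(x,y)-h(x)-h(y)+\int_\Omega h .
\]
In the closed unit disc, $|1-\zeta\bar\zeta'|\ge|\zeta-\zeta'|$. Hence
\eqref{eq:Phi} gives
\[
 |\Gamma(x,y)|\le C\big(1+\big|\log|x-y|\big|\big),\qquad
 |\nabla_x\Gamma(x,y)|\le C/|x-y| .
\]
Therefore $h$ is Lipschitz. The same bounds show that the operator $G_0$ maps
$L^2$ into $L^\infty$, and $L^3$ into the Lipschitz functions.

For $|\lambda|\le\mu_1/2$, the functions
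$G_\lambda(\cdot,y)=(1-\lambda G_0)^{-1}G_0(\cdot,y)$ are bounded in $L^2$ and
holomorphic in $\lambda$. The identity $G_\lambda=G_0+\lambda G_0G_\lambda$ shows
first that they are bounded in $L^3$, and then that $G_\lambda-G_0$ is uniformly
Lipschitz in $x$. By symmetry, the same holds in $y$. On
$\partial\Omega\times\partial\Omega$ we have
$\Gamma=-\frac1\pi\log|\Phi(x)-\Phi(y)|$, which proves the first assertion.

Near a vertex, the quotient $(\Phi(x)-\Phi(y))/(w(x)-w(y))$ is a nonvanishing
holomorphic function of $(w(x),w(y))$, and $w$ is Lipschitz. This proves
\eqref{eq:green}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Q}]
Minimizing over $U\in\mathcal Hf+H^1_0(\Omega)$ gives
\begin{equation}\label{eq:Qsplit}
 Q_\lambda(f)=\cE(f)-\lambda\|\mathcal Hf\|_2^2
 -\lambda^2\big\langle(-\Delta_{\mathcal D}-\lambda)^{-1}\mathcal Hf,
 \mathcal Hf\big\rangle .
\end{equation}
For $s$ near $J_{\rho_1}$, the Poisson kernel of $\Omega$ is
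$\mathcal P(z,s)=P_0(z-s)+P_1(z,s)$, where
$P_0(z)=\operatorname{Im}z/(\pi|z|^2)$. The correction $P_1$ is harmonic in $z$,
vanishes on the side containing $x_*$, and equals $-P_0(z-s)$ on the other sides.
It is bounded together with all its derivatives in $s$. By reflection, it is
smooth in both variables for $z$ near $J_{\rho_1}$. It follows that
$\cE-\cE_\R$ has the smooth kernel $\partial_nP_1$.

The kernel of $\|\mathcal Hf\|_2^2$ is
$\int_\Omega\mathcal P(z,s)\mathcal P(z,t)\,\D z$. It differs by a smooth
function from
\[
 \int_{\R\times(0,1)}P_0(z-s)P_0(z-t)\,\D z
 =\frac1{4\pi}\log\frac{4+|s-t|^2}{|s-t|^2}.
\]
To see this, insert a smooth cutoff in $z$ equal to $1$ near $J_{\rho_1}$. The
contributions away from $J_{\rho_1}$ are smooth in $(s,t)$. Each remaining term
of the difference contains at most one factor $P_0$, and derivatives can be moved
off this factor by a translation of $z$. This produces the logarithm in the
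statement.

In the last term of \eqref{eq:Qsplit}, write
\[
 (-\Delta_{\mathcal D}-\lambda)^{-1}
 =\frac{\varphi\otimes\varphi}{\lambda_*-\lambda}+\mathcal R_\lambda .
\]
Since $\int_\Omega\mathcal P(z,s)\varphi(z)\,\D z=\varrho(s)/\lambda_*$, the first
part contributes a smooth kernel with Lipschitz constant at most
$C/(\lambda_*-\lambda)$. The functions $\mathcal P(\cdot,t)$ are bounded in
$L^{3/2}$. Hence $\Xi_t=\mathcal R_\lambda\mathcal P(\cdot,t)$ is bounded in
$W^{2,3/2}\subset C^{1/2}(\overline\Omega)$, uniformly for
$0\le\lambda<\lambda_*$. The kernel of the second part is
\[
 \int_\Omega\mathcal P(z,s)\Xi_t(z)\,\D z
 =-\partial_n\big((-\Delta_{\mathcal D})^{-1}\Xi_t\big)(s).
\]
By the Schauder estimates at a flat boundary, it is uniformly Lipschitz in $s$.
By symmetry, it is uniformly Lipschitz in $t$.
\end{proof}

\end{document}
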